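# One sensor, then one time: a short proof of phaseless reconstruction from space-time samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldroubi, Krishtal and Tang proved that a real vector is determined up to sign by its unsigned space-time samples, provided the evolution matrix is iteration regular and the sensors are locally complementary. We give a self-contained proof in three short steps. Given two signals, we use two eigenvectors to select one sensor, and then count zeros to find a time at which that sensor distinguishes the signals. The same argument proves their infinite-dimensional theorems without the reductivity hypothesis and without the Müntz–Szász theorem.

## 1. The theorem

Let $A\in\mathbb R^{n\times n}$ and write $A^T=B^{-1}JB$, where $J$ is a complex Jordan matrix with its ones below the diagonal. Let $\phi_i\in\mathbb R^n$, $i\in I$, be the *sensors*, and put $\psi_i=B\phi_i$.

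Let $m_i$ be the monic polynomial of least degree with $m_i(J)\psi_i=0$, and let $r_i=\deg m_i$. By division with remainder, $m_i$ divides every polynomial $p$ with $p(J)\psi_i=0$, and the space
$$K_i=\{p(J)\psi_i:\ p\in\mathbb C[z]\}$$
has dimension $r_i$.

For an eigenvalue $\lambda$, let $P_\lambda$ be the coordinate projection that keeps the first coordinate of each Jordan block with eigenvalue $\lambda$. These projections form the "penthouse family" of [1]. The two hypotheses of [1] are as follows.

**(LC) Local complementarity.** Whenever $I$ is split into two disjoint, possibly empty, parts, one of the parts, $I'$, has the following property: for every $\lambda$, the vectors $P_\lambda\psi_i$, $i\in I'$, span the range of $P_\lambda$.

**(IR) Iteration regularity.** For every $k\ge1$, a nonzero polynomial of degree at most $\max\{1,2k-2\}$ that shares a divisor of degree $k$ with the minimal polynomial of $J$ has at least $k+1$ nonzero coefficients.

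**Theorem 1** ([1, Theorem 3.2]). *Assume (LC) and (IR). Then every $f\in\mathbb R^n$ is determined up to sign by the numbers*
$$|\langle A^lf,\phi_i\rangle|,\qquad i\in I,\quad 0\le l\le 2r_i-2 .$$

Numbered references to [1] follow the arXiv version.

## 2. Previous work and what is new

The only proof of Theorem 1 that I know of is the one in [1]. It has five components:

1. The theorem of Balan, Casazza and Edidin [3] that real phase retrieval is equivalent to the complement property.
2. A lemma transferring that property through $B$ and between $\mathbb R^n$ and $\mathbb C^n$ [1, Lemma 4.4].
3. A basis theorem for Krylov spaces [1, Proposition 2.15].
4. A majority vote that turns each partition of the space-time samples into a partition of the sensors [1, Lemma 4.5].
5. The spanning theorem of Aldroubi, Cabrelli, Molter and Tang [2, Theorem 2.6].

Most of the work is in the last component. Its proof in [2] reorders vectors to make leading minors nonzero, inducts along Jordan chains, and then joins the different eigenvalues. Cabrelli, Molter, Paternostro and Philipp [5] recast the spanning theorem without the Jordan structure. In that form it amounts to the classical Hautus test [4]; see [6] for the dictionary between dynamical sampling and control theory. The shortest proof I can assemble from the literature therefore consists of components 1–4 and a proof of the Hautus test. The later theorems of Beinert and Hasannasab [7] have different hypotheses and sample counts.

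**What is new.** Both the original proof and its shortened form show that, in every partition of the sampling vectors, one side spans the whole space. We instead find a single sample that separates two given signals, and we choose the sensor *before* considering any sampling times. This removes the complement property, the transfer lemma, the partition of samples, the majority vote and the spanning theorem. Beyond counting dimensions, we use only the fact that an operator on a nonzero finite-dimensional complex space has an eigenvector.

Choosing the sensor first also reduces the infinite-dimensional problem to a statement about two scalar sequences. There it removes two hypotheses of [1], as well as the use of the Müntz–Szász theorem (Section 5).

Three ideas are borrowed, although no result is quoted. Passing to $f\pm g$ is standard [3]. Taking an eigenvector inside an invariant subspace is the idea behind the Hautus test [4]. Reading a dependence among iterates as a sparse polynomial is from [1].

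## 3. Proof of Theorem 1

Let $f\ne\pm g$ in $\mathbb R^n$. The row vectors $u=(f-g)^TB^{-1}$ and $v=(f+g)^TB^{-1}$ are nonzero. Since $\langle A^lf,\phi_i\rangle=f^TB^{-1}J^l\psi_i$,
$$\langle A^lf,\phi_i\rangle^2-\langle A^lg,\phi_i\rangle^2=(uJ^l\psi_i)\,(vJ^l\psi_i).\tag{1}$$
We must find $i$ and $0\le l\le 2r_i-2$ for which both factors are nonzero.

**The sensor.** The nonzero space $\{u\,p(J):p\in\mathbb C[z]\}$ is invariant under right multiplication by $J$. So it contains a left eigenvector $a=u\,p(J)$, with $aJ=\lambda a$. Likewise there is a left eigenvector $b=v\,q(J)$, with $bJ=\mu b$. The left eigenvectors of a Jordan block are multiples of $(1,0,\dots,0)$, so $a=aP_\lambda$ and $b=bP_\mu$. Let $S=\{i:a\psi_i=0\}$. The vectors $P_\lambda\psi_i$, $i\in S$, are all killed by $a$, so they do not span the range of $P_\lambda$. By (LC), the vectors $P_\mu\psi_i$, $i\notin S$, span the range of $P_\mu$, so they are not all killed by $b$. Hence some $i$ has $a\psi_i\ne0$ and $b\psi_i\ne0$. For this $i$, neither $u$ nor $v$ vanishes identically on $K_i$.

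**The time.** Put $r=r_i\ge1$. Suppose $uJ^l\psi_i=0$ for $r$ values of $l$ in $\{0,\dots,2r-2\}$. These $r$ vectors $J^l\psi_i$ lie in the $(r-1)$-dimensional space $K_i\cap\ker u$, so they are dependent. Thus $h(J)\psi_i=0$ for a nonzero polynomial $h$ of degree at most $2r-2$ with at most $r$ terms. Then $m_i$ divides both $h$ and the minimal polynomial of $J$, contrary to (IR). The same applies to $v$. So each factor in (1) vanishes at no more than $r-1$ of the $2r-1$ times, and at some time neither vanishes. ∎

*Remark.* The vectors $J^l\psi_i$ are images under $B$ of real vectors, so $h$ can be taken real. The proof therefore works whether (IR) is assumed for complex polynomials or only for real ones.

The rest of the paper derives the other main results of [1]. None of it is needed for Theorem 1.

## 4. The converse

The choice of sensor suggests a form of (LC) that does not mention Jordan blocks or partitions:

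**(E)** For any two eigenvectors $x,y\in\mathbb C^n$ of $A$, some $i$ has $x^T\phi_i\ne0$ and $y^T\phi_i\ne0$.

The next statement contains the necessary condition [1, Proposition 3.1].

**Proposition 2.** *Conditions (LC) and (E) are equivalent. If they fail, there are real vectors $f\ne\pm g$ with the same unsigned samples at all times.*

*Proof.* The map $x\mapsto a=x^TB^{-1}$ is a bijection from the eigenvectors of $A$ to the left eigenvectors of $J$, and $a\psi_i=x^T\phi_i$. So the sensor step above shows that (LC) implies (E).

Suppose (LC) fails for the partition $S$, $I\setminus S$. Then there are eigenvalues $\lambda,\mu$ and nonzero rows $a=aP_\lambda$ and $b=bP_\mu$ with $a\psi_i=0$ for $i\in S$ and $b\psi_i=0$ for $i\notin S$. These rows are left eigenvectors of $J$, so (E) fails for the corresponding $x,y$.

Rescale $x$ and $y$ so that their real parts are nonzero. Put $f=\operatorname{Re}(x+y)$ and $g=\operatorname{Re}(x-y)$. Then $f\ne\pm g$, and for all $i$ and $l$,
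$$\langle A^lf,\phi_i\rangle^2-\langle A^lg,\phi_i\rangle^2
=4\operatorname{Re}(\lambda^lx^T\phi_i)\operatorname{Re}(\mu^ly^T\phi_i)=0.\qquad∎$$

## 5. Diagonalizable operators in any dimension

Let $A$ be a bounded operator on a real separable Hilbert space $\mathcal H$, with sensors $\phi_i\in\mathcal H$. Suppose $A^T=B^{-1}DB$, where $B$ is a bounded isomorphism from the complexification of $\mathcal H$ onto $\mathbb C^n$ or $\ell^2(\mathbb N)$, and $D$ is diagonal. Write $D=\sum_j\lambda_jP_j$, where the $\lambda_j$ are distinct and the $P_j$ are coordinate projections summing strongly to the identity. Condition (LC) now refers to these projections and to closed spans.

Put $\psi_i=B\phi_i$, $\Delta_i=\{j:P_j\psi_i\ne0\}$ and $r_i=|\Delta_i|\le\infty$. Since $p(D)\psi_i=\sum_jp(\lambda_j)P_j\psi_i$, the number $r_i$ is again the degree of the annihilator of $\psi_i$, and it is infinite if there is no annihilator.

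**Theorem 3.** *Assume (LC), and assume that each $i$ satisfies one of the following:*

*(a) $r_i<\infty$, and every $r_i\times r_i$ submatrix of $(\lambda_j^l)_{j\in\Delta_i,\ 0\le l\le 2r_i-2}$ is nonsingular;*

*(b) $\lambda_j>0$ for all $j\in\Delta_i$.*

*Then every $f\in\mathcal H$ is determined up to sign by the numbers $|\langle A^lf,\phi_i\rangle|$, $i\in I$, $0\le l<2r_i-1$.*

Case (a) contains [1, Theorems 3.3 and 3.9]. It does not need the assumptions of Theorem 3.9 that $A$ is reductive and that $\sup_ir_i<\infty$. Case (b) contains [1, Theorem 3.10].

*Proof.* Let $f\ne\pm g$. Define nonzero bounded linear functionals by $ux=\langle B^{-1}x,f-g\rangle$ and $vx=\langle B^{-1}x,f+g\rangle$. Then (1) holds with $D$ in place of $J$.

Choose $j,k$ with $a=uP_j\ne0$ and $b=vP_k\ne0$. As before, applying (LC) to $S=\{i:a\psi_i=0\}$ gives an $i$ with $a\psi_i\ne0$ and $b\psi_i\ne0$. Hence neither of the sequences
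$$\alpha_s=uP_s\psi_i,\qquad \beta_s=vP_s\psi_i\qquad(s\in\Delta_i)$$
is identically zero. Both are absolutely summable, by the Cauchy–Schwarz inequality. The two factors in (1) are
$$F(l)=\sum_s\alpha_s\lambda_s^l,\qquad G(l)=\sum_s\beta_s\lambda_s^l .$$

*Suppose $r_i<\infty$.* It suffices to show that each factor vanishes at no more than $r_i-1$ of the $2r_i-1$ times. In case (a) this is immediate from nonsingularity. In case (b), pass to a nonzero real or imaginary part of the coefficient sequence. A nontrivial real combination of $r$ distinct real exponentials has at most $r-1$ real zeros. This follows by induction: divide by one exponential, differentiate, and apply Rolle's theorem.

*Suppose $r_i=\infty$,* so that (b) holds. We use the following observation.

> $(*)$ Let $\sum_\nu|c_\nu|<\infty$ and $x_\nu\in(0,M]$. If $\sum_\nu c_\nu x_\nu^l=0$ for all integers $l\ge0$, then $\sum_{\nu:\,x_\nu=x}c_\nu=0$ for each $x\in(0,M]$.

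Indeed, the hypothesis gives $\sum_\nu c_\nu\big(1-(x_\nu-x)^2/M^2\big)^N=0$ for every $N$. Let $N\to\infty$ and use dominated convergence.

The series $F(z)$ and $G(z)$ converge absolutely and locally uniformly on $\operatorname{Re}z>0$, so they are holomorphic there. Suppose that
$$F(z)G(z)=\sum_{s,t}\alpha_s\beta_t(\lambda_s\lambda_t)^z$$
vanishes at all integers $z\ge0$. Group its terms by the value of $\lambda_s\lambda_t$. By $(*)$, the coefficients in each group sum to zero, so $FG=0$ on the whole half-plane. By the identity theorem one factor, say $F$, vanishes identically there. Applying $(*)$ to $F(l+1)=\sum_s(\alpha_s\lambda_s)\lambda_s^l$ gives $\alpha_s=0$ for all $s$, a contradiction. ∎

## 6. Circular convolutions

Corollary 3.8 of [1] characterizes the sets of three sensors that work for a low-pass convolution. Condition (E) handles sets of every size.

**Corollary 4.** *Let $n\ge3$ be odd. Let $A$ be convolution on $\mathbb Z_n$ with a real symmetric kernel whose Fourier transform is positive and strictly decreasing on $\{0,\dots,(n-1)/2\}$. Let $I\subseteq\mathbb Z_n$ and $L\ge n-1$. The samples $|A^lf(i)|$, $i\in I$, $0\le l\le L$, determine every real $f$ up to sign if and only if $I$ cannot be covered by two cosets of proper subgroups of $\mathbb Z_n$. The two subgroups may differ.*

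*Proof.* The matrix $A$ is diagonalizable with $(n+1)/2$ distinct eigenvalues, all positive, so $2r_i-2\le n-1$. By Theorem 3(b) and Proposition 2, recovery fails exactly when $I$ is covered by the zero sets of two eigenvectors.

With $\omega=e^{2\pi\sqrt{-1}/n}$, the eigenvectors are the nonzero functions $t\mapsto\alpha\omega^{kt}+\beta\omega^{-kt}$, $0\le k\le(n-1)/2$. If such a function has a zero, then $k\ne0$, $\alpha\beta\ne0$, and its zero set is a coset of $\{t\in\mathbb Z_n:2kt=0\}$. This subgroup is proper because $n$ is odd.

Conversely, a coset of a proper subgroup has the form $t_0+d\mathbb Z_n$ with $d\mid n$ and $d>1$. Since $d$ is odd, this coset is the zero set of the eigenvector $\sin(2\pi(t-t_0)/d)$. ∎

Singletons are cosets of the trivial subgroup. So three points can be covered in this way exactly when two of them have a difference that is not coprime to $n$. This recovers [1, Corollary 3.8].

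## References

[1] A. Aldroubi, I. Krishtal, S. Tang, *Phaseless reconstruction from space-time samples*, Appl. Comput. Harmon. Anal. 48 (2020), 395–414. arXiv:1706.05360.

[2] A. Aldroubi, C. Cabrelli, U. Molter, S. Tang, *Dynamical sampling*, Appl. Comput. Harmon. Anal. 42 (2017), 378–401. arXiv:1409.8333.

[3] R. Balan, P. Casazza, D. Edidin, *On signal reconstruction without phase*, Appl. Comput. Harmon. Anal. 20 (2006), 345–356.

[4] M. L. J. Hautus, *Controllability and observability conditions of linear autonomous systems*, Indag. Math. 31 (1969), 443–448.

[5] C. Cabrelli, U. Molter, V. Paternostro, F. Philipp, *Dynamical sampling on finite index sets*, J. Anal. Math. 140 (2020), 637–667. arXiv:1702.03384.

[6] R. Díaz Martín, I. Medri, U. Molter, *Dynamical sampling: a view from control theory*, arXiv:2003.01488.

[7] R. Beinert, M. Hasannasab, *Phase retrieval and system identification in dynamical sampling via Prony's method*, Adv. Comput. Math. 49 (2023). arXiv:2103.10086.
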